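\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{llll}{Lov\'asz Local Lemma (LLL)}

\newcommand{\evt}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\poly}{\operatorname{poly}}

\title{Subquadratic Algorithms for the Distributed\\ Lov\'asz Local Lemma Below the Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Grunau and Rozho\v n [PODC'20] proved that, under the criterion $p2^d<1$, the distributed Lov\'asz Local Lemma (LLL) can be solved deterministically in $O(d^2+\log^* n)$ rounds of the LOCAL model. Neither the criterion nor the $\log^* n$ term can be improved, which leaves the dependence on the degree $d$.

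We give a deterministic algorithm that solves every such instance in $O(d^{3/2}\log^3 d+\log^* n)$ rounds. If each variable affects a bounded number of events, $O(d\log d+\log^* n)$ rounds suffice. Both bounds hold under a more general criterion, stated in terms of a clique cover of the dependency graph. The main step replaces the $2$-hop coloring of earlier algorithms by a shorter schedule of disjoint clusters in which every clique gets a turn.

We also show that the degree can be removed from the running time altogether under a stronger criterion of the form $p\le d^{-(1+o(1))d}$. In that case $O(\log^* n+\log^* q)$ rounds suffice, where $q$ bounds the number of joint outcomes of the variables of one event.
\end{abstract}

\section{Introduction}

\subsection{Background}

The Lov\'asz Local Lemma of Erd\H os and Lov\'asz \cite{EL75} says that unlikely events with few dependencies can all be avoided at once. We use it in the following form.

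\begin{llll}
Let $\evt_1,\dots,\evt_n$ be events determined by independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $d$ others. If $ep(d+1)\le 1$, then some assignment to the variables avoids all the events.
\end{llll}

Moser and Tardos \cite{MT10} showed how to find such an assignment efficiently. This paper is about finding one with little communication.

\paragraph{The Distributed LLL}
The \emph{dependency graph} $G$ has a node $v$ for each event $\evt_v$, and two nodes are adjacent if their events share a variable. This graph is also the communication network. Each node knows its event and the distributions of its variables. It must output values for those variables that avoid its event and agree with the outputs of its neighbors. The \emph{scope} of a variable is the set of nodes whose events depend on it, and its \emph{rank} is the size of its scope. Every scope is a clique of $G$.

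\paragraph{The LLL criterion}
The complexity of the problem depends on the assumed relation between $p$ and $d$. Every criterion requires $\Omega(\log^* n)$ rounds \cite{CPS17}. Under $p2^d\le1$, constant-degree instances require $\Omega(\log\log n)$ rounds with randomization \cite{BFH16} and $\Omega(\log n)$ rounds without it \cite{CKP16}.

The picture changes once the inequality is strict. For $p2^d<1$, Brandt, Maus and Uitto \cite{BMU19} gave deterministic algorithms with $O(d+\log^* n)$ rounds for rank $2$ and $O(d^2+\log^* n)$ rounds for rank $3$. Brandt, Grunau and Rozho\v n \cite{BGR20} extended the second bound to all ranks. To our knowledge, the term $d^2$ has not been improved since in any bound of the form $f(d)+O(\log^* n)$, even for rank $3$.

\subsection{Contributions and Techniques}

Our main result lowers the dependence on $d$, with no additional assumption on the instance.

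\begin{theorem}\label{thm:main}
Under the criterion $p2^d<1$, the LLL can be solved deterministically in the LOCAL model in
\begin{enumerate}
\item[(a)] $O(d^{3/2}\log^3 d+\log^* n)$ rounds, and
\item[(b)] $O(r^2d\log d+\log^* n)$ rounds if all variables have rank at most $r$.
\end{enumerate}
More generally, let $\cS$ be a family of cliques that covers all edges of $G$, and let each node know the members of $\cS$ that contain it. Then both bounds hold whenever
\begin{equation}\label{eq:crit}
\rho_v:=P(\evt_v)\prod_{S\in\cS:\,v\in S}|S|<1\qquad\text{for every node }v.
\end{equation}
\end{theorem}

If $\cS$ is the set of edges, then \eqref{eq:crit} reads $P(\evt_v)2^{\deg(v)}<1$. If $\cS$ is the set of scopes, then \eqref{eq:crit} follows from $pr^k<1$, where $k$ bounds the number of variables of an event. This is the criterion of Bernshteyn's continuous LLL \cite{Ber23}. Thus \eqref{eq:crit} contains both of these incomparable criteria.

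Our second result shows that the degree plays no role further below the threshold, unless the variables have enormous ranges. Logarithms are to base $2$.

\begin{theorem}\label{thm:free}
Let $r\ge2$. Suppose that each variable has rank at most $r$ and takes at most $q$ values, and that each event depends on at most $k$ variables. If $p\,(24r\log r)^k\le1$, then the LLL can be solved deterministically in $O(\log^*(nkq))$ rounds.
\end{theorem}

\begin{corollary}\label{cor:free}
Suppose that the variables of each event have at most $q$ joint outcomes. Then the LLL can be solved deterministically in $O(\log^* n+\log^* q)$ rounds if
\[
p\le\bigl(24(d+1)\log(d+1)\bigr)^{-(d+1)}.
\]
If all ranks are at most $2$, then $p\le 48^{-(d+1)}$ is enough.
\end{corollary}

For example, if each event depends on $\poly(n)$ random bits, this is $O(\log^* n)$ for every $d$, which matches the lower bound of \cite{CPS17}.

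We do not determine the optimal dependence on $d$ under $p2^d<1$. In particular, we neither prove nor refute the bound $O(d+\log^* n)$ for all ranks. For constant rank, Theorem~\ref{thm:main}(b) is within a factor $O(\log d)$ of the best that our kind of schedule allows (see the end of Section~\ref{sec:proof}), but this is not a lower bound for general algorithms.

\paragraph{Previous Techniques}
The algorithms of \cite{BMU19,BGR20} fix the variables one at a time. They maintain numbers on the edges of $G$ whose products bound the conditional probabilities of the events. The convexity theorem of \cite{BGR20} shows that any variable can be fixed at any time without destroying this invariant, and variables with disjoint scopes can be fixed simultaneously. To parallelize the process, these algorithms go through the classes of a $2$-hop coloring, so that each node in turn has its whole neighborhood to itself. Such a coloring may need $\Theta(d^2)$ colors, so computing it faster does not help.

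\paragraph{New Techniques}
A node does not need its whole neighborhood at once. It is enough that every clique lies, at some time, inside one of a family of disjoint clusters of small radius. We build such a schedule from three ingredients.

First, suppose that each node is responsible for at most $M$ sets of size at most $m$, and that no node is needed by more than $L$ responsible nodes. We call $L$ the \emph{load}. We show that roughly $mL\log M$ rounds are enough to give every set a turn. For this we use a weighted form of the polynomial trial algorithms for coloring \cite{BEG18,Mau21}. This already proves Theorem~\ref{thm:main}(b).

Second, a node may lie in exponentially many cliques, which makes $\log M$ too large. The container algorithm of Kleitman and Winston \cite{KW82} covers all cliques by dense sets, with only $2^{O(\log^2 d)}$ of them at any node. Dense sets of size $m$ then cost about $md$ rounds, which is good when $m$ is small.

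Third, we redistribute the responsibility for large dense sets so that the load drops from $d$ to about $(d/m)^2$. This is the main new step. A greedy process cannot guarantee that a node profits each time it is needed. By density, however, many of its neighbors do profit, and we charge the load to them. Large sets therefore cost about $d^2/m$ rounds, and the two bounds meet near $m=\sqrt d$.

Theorem~\ref{thm:free} is proved differently. We repeatedly replace each variable by a list of samples, which makes the events ever less likely, until the instance can be solved without communication. This extends the instance simplification of Fraigniaud, Heinrich and Kosowski \cite{FHK16} from pairwise conflicts to events on many variables. See also \cite{MT20}, which relates that method to Linial's color reduction.

\subsection{Further Related Work}

Most work on the distributed LLL concerns polynomial criteria. Chung, Pettie and Su \cite{CPS17} gave a randomized $O(\log n)$-round algorithm for $epd^2<1$. The algorithm of Fischer and Ghaffari \cite{FG17}, combined with the network decomposition of Rozho\v n and Ghaffari \cite{RG20}, needs $O(d^2)+\poly(\log\log n)$ rounds, and Davies \cite{Dav23} reduced the first term. Recently Flin, Ghaffari, Halld\'orsson, Maus and Nolin \cite{FGH26} obtained $\poly(\log\log n)$ randomized rounds for all $d$ under $pd^{1000}<1$. Deterministically, $\poly(\log n)$ rounds suffice under polynomial criteria \cite{RG20}. These results cover far more instances than ours, but they do not reach the $O(\log^* n)$ dependence on $n$ that we require.

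\section{Preliminaries}

\subsection{Model}

We work in the deterministic LOCAL model \cite{Lin92}. Nodes have distinct identifiers from a range of size $n^{O(1)}$. In each synchronous round they exchange messages of any size with their neighbors and perform any computation. They know $n$, the degree bound $d$ with $2\le d\le n$, and the other parameters of the theorem being applied. There are finitely many variables, each has a finite range, and we discard values of probability zero.

\subsection{The Reduction}\label{sec:reduction}

We reduce Theorem~\ref{thm:main} to a problem about graphs.

\begin{definition}[schedule]
A \emph{slot} gives each node $v$ a possibly empty set $R_v$ of nodes within distance $2$ of $v$, called its \emph{batch}, such that the batches are pairwise disjoint. A \emph{schedule} is a sequence of slots. It \emph{serves} a set $K$ if $K$ is contained in a batch of some slot. A schedule has been computed when each node knows its batch in every slot.
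\end{definition}

Assume \eqref{eq:crit}. While the variables are being fixed, let $P_v$ be the probability of $\evt_v$ conditioned on the values chosen so far. Each node $v$ keeps a \emph{share} $a_{v,S}\ge0$ of each $S\in\cS$ that contains it. We maintain the invariant
\begin{equation}\label{eq:inv}
\sum_{v\in S}a_{v,S}\le1\quad\text{for all }S\in\cS,\qquad\quad
P_v\le\rho_v\prod_{S\ni v}a_{v,S}\quad\text{for all }v.
\end{equation}
It holds initially with $a_{v,S}=1/|S|$. When $\cS$ is the set of edges, it is a rescaled form of the invariant of \cite{BMU19}, and the next lemma is due to \cite{BMU19,BGR20}. Section~\ref{sec:technical} gives a short proof for every $\cS$.

\begin{lemma}\label{lem:fix}
Suppose that \eqref{eq:inv} holds, and let $X$ be an unfixed variable with scope $K$. We can fix $X$ and change the shares of the nodes in $K$ so that \eqref{eq:inv} still holds and no sum $\sum_{v\in S\cap K}a_{v,S}$ increases. Only information held by the nodes of $K$ is needed.
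\end{lemma}

\begin{lemma}\label{lem:reduction}
Given a schedule of length $T$ that serves all scopes, an instance satisfying \eqref{eq:crit} can be solved in $O(T)$ rounds.
\end{lemma}

\begin{proof}
Go through the slots in order. In each slot, $v$ collects the information held in $R_v$, applies Lemma~\ref{lem:fix} in turn to all unfixed variables whose scope lies in $R_v$, and sends back the results. This takes $O(1)$ rounds. It reads and changes the probabilities and shares of nodes in $R_v$ only. Since the batches are disjoint, the outcome is the same as if they had been processed one after another, so \eqref{eq:inv} is preserved. In the end all variables are fixed. Then $P_v\in\{0,1\}$ and $P_v\le\rho_v<1$, so $P_v=0$.
\end{proof}

Scopes are cliques, so Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:schedule}
In any graph of maximum degree at most $d$, a schedule of length $T$ can be computed deterministically in $O(T+\log^* n)$ rounds such that
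\begin{enumerate}
\item[(a)] it serves all cliques and $T=O(d^{3/2}\log^3 d)$, or
\item[(b)] it serves all cliques of size at most $r$ and $T=O(r^2d\log d)$.
\end{enumerate}
\end{theorem}

\section{Computing a short schedule}\label{sec:proof}

This section derives Theorem~\ref{thm:schedule} from three lemmas, which are proved in Sections~\ref{sec:technical} and~\ref{sec:load}.

\subsection{Notation}

We write $N[v]$ for the set consisting of $v$ and its neighbors. A nonempty set $C$ of nodes is \emph{dense} if $|N[u]\cap C|\ge\frac34|C|$ for every $u\in C$. Any two nodes $u,u'$ of a dense set $C$ satisfy
\begin{equation}\label{eq:codeg}
|N[u]\cap N[u']|\ge|C|/2,
\end{equation}
so they are within distance $2$ of each other.

An \emph{allocation} gives each node $v$ a family $\cF_v$ of sets of nodes within distance $2$ of $v$. Let $U_v$ be the union of the sets in $\cF_v$. We say that $v$ \emph{claims} the nodes of $U_v$. The \emph{load} of the allocation is the largest number of nodes that claim the same node.

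We begin by running Linial's algorithm \cite{Lin92}, which properly colors a graph of maximum degree $\Delta$ with $O(\Delta^2)$ colors in $O(\log^* n)$ rounds. Applied to $G^4$, it gives a coloring with $O(d^8)$ colors in which nodes within distance $4$ have different colors. This is the only step whose running time depends on $n$, and all lemmas about schedules assume this coloring.

\subsection{Proof}

The first lemma turns an allocation into a schedule.

\begin{lemma}\label{lem:slot}
Consider an allocation of load at most $L$ in which each $\cF_v$ consists of at most $M$ sets, each of size at most $m$. A schedule of length $O((mL+d)\log(2M))$ that serves all these sets can be computed in $O((mL+d)\log(2M))$ rounds.
\end{lemma}

The second lemma covers the cliques by few dense sets.

\begin{lemma}\label{lem:cont}
There is a number $M=2^{O(\log^2d)}$, $M\ge2$, with the following property. In $O(1)$ rounds, each node $v$ can compute a family $\cC_v$ of at most $M$ dense subsets of $N[v]$ such that every clique is contained in a member of $\cC=\bigcup_v\cC_v$, and every node lies in at most $M$ members of $\cC$.
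\end{lemma}

The third lemma allocates large dense sets with small load.

\begin{lemma}\label{lem:load}
Let $1\le m\le d+1$ and $M\ge2$. Let $\cD$ be a family of dense sets with sizes in $[m,2m)$, such that each node lies in at most $M$ of them and knows which. In $O((d^2/m)\log M)$ rounds, each set of $\cD$ can be allocated to one of its elements so that the load is $O((d/m)^2\log M)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
For (b), let $\cF_v$ consist of the cliques of size at most $r$ that contain $v$. There are at most $(d+1)^{r-1}$ of them, and the load is at most $d+1$. Lemma~\ref{lem:slot} gives the claimed bound.

For (a), compute $\cC$ by Lemma~\ref{lem:cont}. It suffices to serve all members of $\cC$. Put $m_0=\lceil\sqrt{d\log M}\,\rceil$.

For the small members, let $\cF_v$ consist of the sets in $\cC_v$ of size less than $m_0$. They lie in $N[v]$, so the load is at most $d+1$. Lemma~\ref{lem:slot} serves them with $O(m_0d\log M)$ slots and rounds.

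For each $m\in\{m_0,2m_0,4m_0,\dots\}$ with $m\le d+1$, apply Lemma~\ref{lem:load} to the members of $\cC$ with sizes in $[m,2m)$. Each node receives only sets that contain it, so it receives at most $M$ sets, and they lie within distance $2$ of it. Lemma~\ref{lem:slot} serves them with
\[
O\bigl((m\cdot(d/m)^2\log M+d)\log M\bigr)=O\bigl((d^2/m)\log^2M\bigr)
\]
slots and rounds. This also covers the running time of Lemma~\ref{lem:load}.

Concatenate all these schedules. The sum over $m$ is geometric, so the total length and running time are
\[
O\Bigl(m_0d\log M+\frac{d^2\log^2M}{m_0}\Bigr)=O\bigl(d^{3/2}\log^{3/2}M\bigr)=O\bigl(d^{3/2}\log^3d\bigr).\qedhere
\]
\end{proof}

No schedule can be shorter than $d/2$ in general. In a $d$-regular graph of girth at least $6$, every batch induces a forest, so a slot serves fewer than $n$ of the $dn/2$ edges.

\section{Technical preparation}\label{sec:technical}

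We first prove the fixing lemma. The proof splits the change in the probabilities into pairwise transfers that all have the same sign at each node. This idea comes from \cite{BGR20}, where it is applied near a maximal representable tuple. With the explicit weights below it works globally, and no local-to-global convexity argument is needed.

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Let $Q=\{v\in K:P_v>0\}$. Nodes of $K\setminus Q$ keep probability $0$ whatever value we choose, and we leave their shares unchanged. We may assume $Q\ne\emptyset$. By \eqref{eq:inv}, all shares of nodes in $Q$ are positive. For $v\in Q$, let $g_v(x)$ be the factor by which $P_v$ is multiplied if $X$ is fixed to $x$. Then $g_v\ge0$ and $\mathbb E[g_v(X)]=1$.

Put $\beta_S=\sum_{v\in S\cap Q}a_{v,S}$. Call a nonnegative vector $b=(b_{v,S})_{v\in Q,\,S\ni v}$ \emph{admissible} if $\sum_{v\in S\cap Q}b_{v,S}\le\beta_S$ for all $S$, and define
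\[
\pi_v(b)=\prod_{S\ni v}\frac{b_{v,S}}{a_{v,S}}.
\]
We need a value $x$ and an admissible $b$ with $\pi_v(b)\ge g_v(x)$ for all $v\in Q$.

\emph{Step 1: choosing weights.} Let $c$ maximize $\min_v\pi_v$ over the compact set of admissible vectors, and write the maximum as $e^t$. The current shares show that $t\ge0$, so all entries of $c$ are positive. Each $\log\pi_v$ is concave, so the set
\[
\{y\in\mathbb R^Q:\text{some positive admissible $b$ has }y_v\le\log\pi_v(b)\text{ for all }v\}
\]
is convex. It is disjoint from $(t,\infty)^Q$. A separating hyperplane gives weights $\lambda_v\ge0$ with sum $1$ such that $\sum_v\lambda_v\log\pi_v(b)\le t$ for every positive admissible $b$. For $b=c$ this sum is at least $t$, so $c$ maximizes it.

All weights are positive. Indeed, suppose $\lambda_v=0<\lambda_u$. The nodes $u,v\in K$ are adjacent, so they lie in a common $S\in\cS$, and moving half of $c_{v,S}$ to $c_{u,S}$ would increase the sum. Maximizing the sum separately for each $S$ now gives
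\begin{equation}\label{eq:prop}
c_{v,S}=\frac{\beta_S\,\lambda_v}{\sum_{u\in S\cap Q}\lambda_u}.
\end{equation}

\emph{Step 2: choosing the value.} By linearity of expectation, some $x$ satisfies $\sum_v\lambda_vg_v(x)\le1$. Write $g_v=g_v(x)$, $Q^+=\{v:g_v>1\}$ and $Q^-=Q\setminus Q^+$. Then
\[
\sum_{v\in Q^+}\lambda_v(g_v-1)\le\sum_{u\in Q^-}\lambda_u(1-g_u).
\]
Hence there are transfers $f_{uv}\ge0$ from $u\in Q^-$ to $v\in Q^+$ such that each $v\in Q^+$ receives exactly $\lambda_v(g_v-1)$ and each $u\in Q^-$ sends at most $\lambda_u(1-g_u)$. Route each $f_{uv}$ through one set of $\cS$ that contains both $u$ and $v$. Let $\delta_{v,S}$ be the net amount that $v$ receives through $S$, divided by $\lambda_v$, and put
\[
b_{v,S}=c_{v,S}(1+\delta_{v,S}).
\]

For fixed $v$, the numbers $\delta_{v,S}$ are all nonnegative or all nonpositive, and their sum is at least $g_v-1\ge-1$. In particular, $b\ge0$. For fixed $S$ we have $\sum_{v\in S\cap Q}\lambda_v\delta_{v,S}=0$, so \eqref{eq:prop} gives $\sum_{v\in S\cap Q}b_{v,S}=\beta_S$. Thus $b$ is admissible. Finally, $\prod_i(1+\delta_i)\ge1+\sum_i\delta_i$ holds for numbers $\delta_i\ge-1$ of equal sign, so
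\[
\pi_v(b)=\pi_v(c)\prod_{S\ni v}(1+\delta_{v,S})\ge1+\sum_{S\ni v}\delta_{v,S}\ge g_v.\qedhere
\]
\end{proof}

Next we construct the dense sets, by the method of Kleitman and Winston \cite{KW82}.

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
For a node $v$ and a set $F\subseteq N[v]$, run the following procedure, starting from $C=N[v]$. While some $u\in C$ has $|N[u]\cap C|<\frac34|C|$, take the one with the smallest identifier. If $u\in F$, replace $C$ by $C\cap N[u]$. Otherwise remove $u$ from $C$. The set shrinks in each step, and the final set $C(v,F)$ is empty or dense. Let $\ell=\lfloor\log_{4/3}(d+1)\rfloor$, and let $\cC_v$ consist of the nonempty sets $C(v,F)$ with $|F|\le\ell$.

Let $K$ be a clique and $v\in K$. In the run with $F=K$, the inclusion $K\subseteq C$ holds throughout. Each step of the first kind multiplies $|C|$ by less than $3/4$, so there are at most $\ell$ such steps. Let $F'\subseteq K$ be the set of nodes used in them. The run with $F'$ makes the same decisions as the run with $K$, so $K\subseteq C(v,F')\in\cC_v$.

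We have $|\cC_v|\le(d+2)^\ell$, and a node $u$ can lie in a member of $\cC_v$ only if $v\in N[u]$. So we may take $M=(d+1)(d+2)^\ell$.
\end{proof}

The following lemma is a weighted version of the arbdefective coloring algorithms of Barenboim, Elkin and Goldenberg \cite{BEG18} and Maus \cite{Mau21}.

\begin{lemma}\label{lem:poly}
Suppose that each node $v$ holds weights $w_v(u)\ge0$ for the other nodes $u$ within distance $4$, with total at most $\Delta$. In $O(\Delta+d)$ rounds, each $v$ can compute a color $\sigma(v)$ from a common palette of size $O(\Delta+d)$, and a set $Y_v$ of other nodes within distance $4$, such that:
\begin{enumerate}
\item[(i)] $\sum_{u\in Y_v}w_v(u)\le1/2$;
\item[(ii)] if distinct nodes $u,v$ within distance $4$ have $\sigma(u)=\sigma(v)$, then $u\in Y_v$ or $v\in Y_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime $h=O(\Delta+d)$ such that $h>30\Delta$ and $h^8$ is at least the number of initial colors. Represent the initial colors by distinct monic polynomials of degree $8$ over $\mathbb F_h$, and let $f_v$ be the polynomial of $v$.

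Perform one step for each $t\in\mathbb F_h$. In step $t$, the \emph{position} of a node $v$ is $\sigma(v)$ if $v$ has decided in an earlier step, and $f_v(t)$ otherwise. Each undecided $v$ finds the set $Y$ of other nodes within distance $4$ that have the same position as $v$. If $\sum_{u\in Y}w_v(u)\le1/2$, then $v$ decides on $\sigma(v)=f_v(t)$ and $Y_v=Y$. Each step takes $O(1)$ rounds.

Property (i) holds by construction. For (ii), suppose that $v$ decides no earlier than $u$. In the step in which $v$ decides, both nodes have position $\sigma(v)$, so $u\in Y_v$.

It remains to show that every node decides. Suppose that $v$ never does, and fix another node $u$ within distance $4$. The equation $f_v(t)=f_u(t)$ has at most $7$ solutions. If $u$ decides, the equation $f_v(t)=\sigma(u)$ has at most $8$. So $u$ shares the position of $v$ in at most $15$ steps, and the weights of the sets $Y$ found by $v$ add up to at most $15\Delta<h/2$. But each of these $h$ weights exceeds $1/2$, a contradiction.
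\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slot}]
We work in phases. In each phase, let $w_v(u)$ be the fraction of the remaining sets of $\cF_v$ that meet $U_u$, or $0$ if no sets remain. A set of size at most $m$ meets $U_u$ for at most $mL$ nodes $u$, so $\sum_uw_v(u)\le mL$. Apply Lemma~\ref{lem:poly} with $\Delta=mL$, and create one slot for each color.

Call a remaining set of $\cF_v$ \emph{free} if it is disjoint from $U_u$ for all $u\in Y_v$. In slot $\sigma(v)$, the batch $R_v$ is the union of the free sets of $v$. In the other slots of the phase, the batch of $v$ is empty. The free sets are now served and no longer count as remaining.

The batches in a slot are disjoint. This is clear for nodes at distance more than $4$. For two closer nodes of the same color, (ii) lets us name them so that $u\in Y_v$, and then $R_v$ is disjoint from $U_u\supseteq R_u$. By (i), at least half of the remaining sets of each node are free. Hence $\lfloor\log M\rfloor+1$ phases serve all sets, and each phase uses $O(mL+d)$ slots and rounds.
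\end{proof}

\section{Construction of allocations with small load}\label{sec:load}

This section proves Lemma~\ref{lem:load}. We explain the idea before giving the proof.

\subsection{Informal outline}

By \eqref{eq:codeg}, a node shares sets of $\cD$ with only $O(d^2/m)$ other nodes. If we sampled each node with probability about $1/m$, and let the sampled nodes take the sets that contain them, then the expected load would be $O(d^2/m^2)$. We need a deterministic substitute that bounds the load at every node.

Suppose that every node lies in about $\mu$ unallocated sets, and that $v$ takes the sets containing it. A typical neighbor of $v$ lies in about $\mu m/d$ of them. Call such a neighbor \emph{heavy}. It loses an $m/d$ fraction of its sets, so a node can be heavy only $O(d/m)$ times. The difficulty is that $v$ may also claim nodes that lie in very few of its sets, and these make almost no progress.

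We therefore let $v$ take only sets in which at least half of the elements are heavy. Since the sets are dense, every claimed node $u$ then has $\Omega(m)$ heavy neighbors. In total, the neighbors of $u$ are heavy only $O(d\cdot d/m)$ times. So $u$ is claimed $O(d^2/m^2)$ times, even if it never makes noticeable progress itself.

\subsection{Construction of allocations, in general}

The next lemma selects the sets that one node takes.

\begin{lemma}\label{lem:peel}
Let $\mu>0$ and $\theta=\mu m/(8(d+1))$. Let $\cA_0$ be a family of dense sets, each of size at least $m$ and containing the node $v$. There are $\cA\subseteq\cA_0$ and $W\subseteq N[v]$ such that:
\begin{enumerate}
\item[(i)] every $w\in W$ lies in at least $\theta$ sets of $\cA$;
\item[(ii)] $|C\cap W|\ge|C|/2$ for every $C\in\cA$;
\item[(iii)] $|\cA_0\setminus\cA|<\mu/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\cA=\cA_0$ and $W=N[v]$. As long as possible, delete from $W$ a node that violates (i), or delete from $\cA$ a set that violates (ii). When this stops, (i) and (ii) hold.

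When a node $w$ is deleted, mark the pair $(w,C)$ for every $C\in\cA$ that contains $w$. Each such deletion marks fewer than $\theta$ pairs, so fewer than $(d+1)\theta=\mu m/8$ pairs are marked in total. Since $C$ is dense and contains $v$, initially $|C\cap W|\ge\frac34|C|$. So a set is deleted only after it has appeared in more than $|C|/4\ge m/4$ marked pairs. This gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Let $H$ be the graph in which two nodes are adjacent if they lie in a common set of $\cD$. For a fixed node $u$, there are at most $(d+1)^2$ pairs $(w,u')$ with $w\in N[u]$ and $u'\in N[w]$. By \eqref{eq:codeg}, each $H$-neighbor $u'$ of $u$ occurs in at least $m/2$ of them. So $H$ has maximum degree at most $2(d+1)^2/m$.

Apply Lemma~\ref{lem:poly} with weight $1$ on $H$-neighbors and weight $0$ elsewhere. Then $Y_v$ contains no $H$-neighbor of $v$, so $\sigma$ is a proper coloring of $H$. As $m\le d+1$, it uses $O(d^2/m)$ colors and is found in $O(d^2/m)$ rounds.

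\emph{The algorithm.} There are $\lceil\log M\rceil$ phases, with parameters $\mu=M,M/2,M/4,\dots$. In each phase we go through the colors of $\sigma$. When its color comes up, node $v$ applies Lemma~\ref{lem:peel} to the unallocated sets that contain it. It obtains $\cA_v$ and $W_v$, and takes the sets in $\cA_v$. Nodes of the same color lie in no common set, so they do not interfere. Each color takes $O(1)$ rounds, and the total is $O((d^2/m)\log M)$.

By (iii), after the phase with parameter $\mu$, every node lies in fewer than $\mu/2$ unallocated sets. Hence every phase starts with at most $\mu$ unallocated sets at each node, and no set is left after the last phase.

\emph{The load.} Fix a phase. The families $\cA_v$ are pairwise disjoint, and a node $w$ lies in at most $\mu$ of their sets altogether. By (i),
\begin{equation}\label{eq:heavy}
|\{v:w\in W_v\}|\le\frac\mu\theta=\frac{8(d+1)}m .
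\end{equation}
Now suppose that $v$ claims $u$ in this phase, so that $u\in C$ for some $C\in\cA_v$. By the density of $C$ and (ii),
\begin{equation}\label{eq:transfer}
|N[u]\cap W_v|\ge|N[u]\cap C|+|C\cap W_v|-|C|\ge\frac{|C|}4\ge\frac m4 .
\end{equation}
Count the pairs $(v,w)$ with $w\in N[u]\cap W_v$. By \eqref{eq:heavy} there are at most $8(d+1)^2/m$ of them. By \eqref{eq:transfer}, every $v$ that claims $u$ occurs in at least $m/4$ of them. So at most $32(d+1)^2/m^2$ nodes claim $u$ in this phase. Summing over the phases gives load $O((d/m)^2\log M)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:schedule} and~\ref{thm:main}.

\section{Removing the dependence on the degree}

We now prove Theorem~\ref{thm:free}. Events without variables never occur, and we ignore them.

For an integer $z\ge1$, define the \emph{$z$-lift} of an instance as follows. Replace each variable by a list of $rz$ independent copies. Consider an event $\evt$ on $k'\le k$ variables. An index vector in $\{1,\dots,rz\}^{k'}$ selects one entry from each of its lists. Call the vector \emph{bad} if the selected values make $\evt$ occur. Call two index vectors \emph{disjoint} if they differ in every coordinate. The lift of $\evt$ is the event that there are $z$ pairwise disjoint bad index vectors. Lifting changes neither the scopes nor the dependency graph, and it needs no communication.

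\begin{lemma}\label{lem:lift}
If $P(\evt)\le(2rz)^{-k}$, then the $z$-lift of $\evt$ has probability at most $2^{-kz}$. A solution of the $z$-lift of an instance can be turned into a solution of that instance in one round.
\end{lemma}

\begin{proof}
The first claim is the usual bound for disjoint families \cite{ET90}. There are at most $(rz)^{kz}$ choices of $z$ pairwise disjoint index vectors. They select distinct copies, so they are all bad with probability $P(\evt)^z$. The union bound gives $((rz)^kP(\evt))^z\le2^{-kz}$.

Given a solution of the lift, each event picks a maximal family of pairwise disjoint bad index vectors. This family has at most $z-1$ members. The event strikes out the list positions that they use and informs its neighbors. By maximality, each of its bad vectors uses a position that it has struck out. Each list has $rz$ positions and loses at most $r(z-1)$ of them. Set each variable to the entry in the first surviving position of its list. Then no event selects a bad vector.
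\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
\emph{Making the variables uniform.} For each variable $X$ we have $\sum_x\lfloor2qP(X=x)\rfloor\ge q$. So there is a map from $\{1,\dots,q\}$ to the range of $X$ under which each value $x$ has at most $2qP(X=x)$ preimages. Replace $X$ by the image of a uniform element of $\{1,\dots,q\}$ under such a map, chosen by the node of smallest identifier in its scope. This multiplies the probability of each event by at most $2^k$.

Put $z_0=\lceil2\log(4r)\rceil$. Then $6\le z_0\le6\log r$ for all $r\ge2$. We now have an instance $\Pi_0$ whose variables are uniform on $\{1,\dots,q\}$ and whose events have probability at most $(12r\log r)^{-k}\le(2rz_0)^{-k}$.

\emph{Lifting.} Let $\Pi_{i+1}$ be the $z_i$-lift of $\Pi_i$, and let $z_{i+1}=\lfloor2^{z_i}/(2r)\rfloor$. If $z_i\ge z_0$, then $2^{z_i/2}\ge4r$, and so
\[
z_{i+1}\ge2^{z_i/2}>z_i .
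\]
Once $z_i\ge16$, this gives $z_{i+1}\ge z_i^2$ and $z_{i+2}\ge2^{z_i}$. Hence the sequence exceeds any number $Z$ after $O(\log^*Z)$ steps. Since $2^{-kz_i}\le(2rz_{i+1})^{-k}$, Lemma~\ref{lem:lift} and induction show that the events of $\Pi_i$ have probability at most $(2rz_i)^{-k}$.

\emph{Solving the last instance.} Name each variable by the smallest identifier in its scope, together with its position among the variables of that node. The names are distinct and come from a fixed set of size $J=n^{O(1)}k$. A \emph{type} is a sequence of $k'\le k$ distinct names, together with a subset of $\{1,\dots,q\}^{k'}$ of density at most $(2rz_0)^{-k}$. Every event of $\Pi_0$ is described by a type, and there are at most $Z=(J+1)^k2^{q^k}$ types.

Let $T$ be minimal with $z_T>Z$, so that $T=O(\log^*(nkq))$. Give every possible name an independent uniform value from the range of the variables of $\Pi_T$. For each type, its $T$-fold lift occurs with probability less than $1/Z$. By the union bound, some table of values avoids the $T$-fold lifts of all types. The lexicographically first such table depends only on $n,k,q,r$ and the range of identifiers, so every node can compute it. Reading the values from this table solves $\Pi_T$.

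Applying Lemma~\ref{lem:lift} $T$ times now solves $\Pi_0$, and hence the original instance, in $O(T)$ rounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
For each node $v$, merge into a single variable all variables whose scope has $v$ as its node of smallest identifier. The merged variable takes at most $q$ values and affects only events in $N[v]$. The event of $u$ depends only on the merged variables of nodes in $N[u]$. The new dependency graph is a subgraph of $G^2$, so each of its rounds can be simulated by two rounds of $G$. Apply Theorem~\ref{thm:free} with $r=k=d+1$.

If all ranks are at most $2$, merge only variables with equal scopes. Each event then has at most $d+1$ variables, and Theorem~\ref{thm:free} applies with $r=2$ and $k=d+1$.
\end{proof}

\end{document}
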